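\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Derived}{\mathsf{D}}
\newcommand{\loc}{\mathrm{Loc}}
\newcommand{\chains}{\mathrm{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gl}{\mathfrak{g}}
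\newcommand{\vv}{\mathcal{V}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{The failure of stratification for rational cochains on spaces with Noetherian cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For many spaces with Noetherian cohomology, the derived category of cochains is known to be stratified by the cohomology ring, in the sense of Benson, Iyengar and Krause. We show that over the rationals this is false in general. The counterexample is fibred over $\CP^\infty$, with fibre a wedge of nine simply connected spheres. Its cohomology has two homogeneous prime ideals, while the derived category of its cochains has at least $2^{2^{\aleph_0}}$ Bousfield classes and contains a nonzero object whose tensor square is zero. We also show that stratification does hold when the space is assembled from formal spaces by finitely many homotopy pushouts, retracts and fibrations whose fibres have finite dimensional homotopy.
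\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Neeman~\cite{NeemanTower}, the localizing subcategories of the derived category of a commutative Noetherian ring correspond to the sets of prime ideals. Hovey, Palmieri and Strickland~\cite[Chapter 6]{HPS} took up the analogous problem for stable homotopy categories in which the unit has a Noetherian graded endomorphism ring. Benson, Iyengar and Krause~\cite{BIKsupport,BIKstratifying} later isolated a property, \emph{stratification} of a triangulated category by a graded Noetherian ring, which yields such a classification.

Shamir~\cite{Shamir} studied this property for the cochain algebra $\chains^*X$ of a space, with rational or mod-$p$ coefficients. He proved that $\Derived(\chains^*X)$ is stratified by $H^*X$ when $X$ is obtained from a space with even polynomial cohomology by finitely many odd spherical fibrations. For these spaces there is consequently a bijection
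\[ \left\{\begin{array}{c}\text{Localizing subcategories}\\ \text{of }\Derived(\chains^*X)\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{Sets of homogeneous}\\ \text{prime ideals of }H^*X\end{array}\right\}. \]
This leaves the question of whether any hypothesis is needed beyond $H^*X$ being Noetherian. With mod-$p$ coefficients, the question of which such spaces are stratified was posed by Barthel, Castellana, Heard and Valenzuela~\cite{BCHVspaces}. Positive results include classifying spaces of compact Lie groups, of homotopical groups and of Kac--Moody groups, as well as $H$-spaces~\cite{BensonGreenlees,BCHVgroups,BCHVspaces}.

This paper concerns rational coefficients, where the evidence for a general theorem was especially strong. A commutative dga with Noetherian cohomology is stratified if it is formal~\cite[Theorem 8.1]{BIKstratifying}, if its cohomology is even and regular~\cite{DellAmbrogioStanley}, or if it is connective and bounded~\cite{ShaulWilliamson}. Moreover, Mathew~\cite{Mathew} constructed residue fields for rational Noetherian $E_\infty$-rings and proved a nilpotence theorem for them. He deduced that the thick subcategories of compact objects are \emph{always} the ones predicted by stratification. Nevertheless the answer is negative. The following is proved in Section~\ref{sec: spaces}.

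\begin{theorem}
\label{thm: main}
Let $F$ be the wedge of four copies of $S^2$ and five copies of $S^3$, and let $n\geq 1$. There is a fibration of simply connected rational spaces
\[ F \longrightarrow X \longrightarrow \CP^\infty \]
with the following properties.
\begin{enumerate}
\item The space $X$ has the same cohomology ring and the same $n$th Postnikov section as $\CP^\infty\times F$. In particular $H^*X$ is Noetherian and has two homogeneous prime ideals.
\item The category $\Derived(\chains^*X)$ has at least $2^{2^{\aleph_0}}$ Bousfield classes, and it contains an object $M\neq 0$ with $M\otimes_{\chains^*X}M=0$.
\item The category $\Derived(\chains^*X)$ is not stratified by $H^*X$, nor by any other action of a graded commutative Noetherian ring.
\end{enumerate}
\end{theorem}

Bousfield classes are localizing subcategories. The space $\CP^\infty\times F$ is formal, so the derived category of its cochains has exactly four localizing subcategories. Thus stratification cannot be read off from the cohomology ring together with a Postnikov section of prescribed height.

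Following~\cite{Shamir}, a simply connected space $X$ with a map to $B$ is \emph{finitely fibred over $B$} if $\chains^*X$ is a compact $\chains^*B$-module. The failure above occurs over every base of positive Krull dimension (see Section~\ref{sec: fibred}).

\begin{corollary}
\label{cor: fibred}
Let $B$ be a simply connected space with Noetherian rational cohomology. Then $\Derived(\chains^*X)$ is stratified by $H^*X$ for every finitely fibred space $X$ over $B$ if and only if $H^*B$ is finite dimensional.
\end{corollary}

Our second theorem shows that the usual finite constructions cannot produce such an example. Call a space \emph{constructible} if it is obtained from formal spaces with finitely generated cohomology by finitely many homotopy pushouts, retracts, and fibrations whose fibres have finite dimensional rational homotopy; see Definition~\ref{def: constructible}. The intermediate spaces need not have Noetherian cohomology.

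\begin{theorem}
\label{thm: constructible}
If $X$ is constructible and $H^*X$ is a finitely generated algebra, then $\Derived(\chains^*X)$ is stratified by the canonical action of $H^*X$.
\end{theorem}

This contains the rational case of Shamir's theorem on spaces. Its proof is a short combination of Mathew's results with descent of the kind studied in~\cite{BCHVgroups,BHSZ}. The main work of the paper is Theorem~\ref{thm: main}, whose proof we now outline.

Inverting the generator of $H^*\CP^\infty$ turns $\chains^*X$ into the cochain algebra of a complete $\Int/2$-graded dg Lie algebra with nine free generators. Since only parity is remembered, a generator may occur in its own differential. In geometric language, the nine cells need not be attached in any order. We exploit this by a construction we call \emph{folding}. It takes a suitable nine-cell object $Y$ and produces another one that receives a map from $S^1\times Y$. The surplus cells of the product are absorbed using Kashiwara's lemma~\cite[\S 1.6]{HTT}: over the Weyl algebra $D$ on $x$ and $y$, the module $D/Dx^r$ has one generator and one relation, yet it is a sum of $r$ copies of $D/Dx$. Folding infinitely often gives a nine-cell object that contains an infinite dimensional torus. The cochains of this torus form an infinite exterior algebra. We then import the pathologies found by Neeman~\cite{NeemanOddball} and by Dwyer and Palmieri~\cite{DwyerPalmieri} for truncated polynomial algebras on infinitely many generators.

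The construction uses characteristic zero, and we make no claim about mod-$p$ cochains. We also do not decide the telescope conjecture for the space in Theorem~\ref{thm: main}.

\subsection*{Organization of this paper}
Section~\ref{sec: background} recalls what we need about stratification. Section~\ref{sec: exterior} shows how a map to an infinite exterior algebra obstructs it. In Section~\ref{sec: heisenberg} we prove a homotopical form of Kashiwara's lemma, and in Section~\ref{sec: folding} we use it to fold. Theorem~\ref{thm: main} is deduced in Section~\ref{sec: spaces}, Theorem~\ref{thm: constructible} in Section~\ref{sec: constructible} and Corollary~\ref{cor: fibred} in Section~\ref{sec: fibred}. Section~\ref{sec: examples} contains two examples.

\subsection*{Notation and terminology}
The ground field is $\Q$, spaces are considered up to rational equivalence, and cdga stands for commutative dga. We identify $\chains^*X$ with a cdga model of $X$, as in~\cite{FHT}. The derived category of a cdga $R$ is $\Derived(R)$, and $\otimes_R$ is derived unless we say otherwise. An object $M$ \emph{builds} $N$ if $N$ lies in the localizing subcategory $\loc(M)$ generated by $M$. The \emph{Bousfield class} of $M$ is the localizing subcategory $\{N \mid M\otimes_R N=0\}$.

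In Sections~\ref{sec: exterior} and~\ref{sec: folding} objects are $\Int/2$-graded and differentials are odd. Such a complex is the same thing as a dg module over $\Q[t^{\pm1}]$ with $t$ of codegree two, so the usual homological algebra applies. The Koszul sign rule is always in force. For instance, an odd module map satisfies $f(rm)=(-1)^{|r|}rf(m)$.

For a finite dimensional $\Int/2$-graded space $V$, let $\LL(V)$ be the free Lie algebra on $V$ completed with respect to bracket length. Let $\LL^{\geq m}$ be its part of length at least $m$. Maps out of $\LL(V)$ are continuous. The adjoint action of an enveloping algebra is written with a dot, so $x^m\cdot l=\ad_x^m(l)$.

We use two standard facts about an even free generator $x$ of a free Lie algebra. First, the ideal generated by the other generators $w$ is free on the elements $x^i\cdot w$ (Lazard elimination). Second, $\ad_x$ is injective on $\LL^{\geq2}$, because the centralizer of $x$ in the tensor algebra is $\Q[x]$.

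\section{Stratification and tensor products}
\label{sec: background}

\subsection*{Stratification}
Let $R$ be a cdga, and let a graded commutative Noetherian ring $S$ act on $\Derived(R)$. For each specialization closed set $\vv$ of homogeneous primes of $S$ there is a localization triangle $\Gamma_\vv M\to M\to L_\vv M$, and both functors preserve coproducts~\cite[Corollary 6.5]{BIKsupport}. For a homogeneous prime $\pp$, the functor $\Gamma_\pp$ localizes at $\pp$ and then takes the $\pp$-torsion part. It is a composite of one functor of each kind.

The category is \emph{stratified by $S$} if two conditions hold. The first is the local-global principle, which says that $\loc(M)$ is generated by the objects $\Gamma_\pp M$. The second is that each $\Im\Gamma_\pp$ is zero or a minimal nonzero localizing subcategory. For the canonical action of a Noetherian $H^*R$ the first condition is automatic~\cite[Theorem 7.2]{BIKstratifying}.

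Since $R$ generates $\Derived(R)$, every localizing subcategory is a tensor ideal. This applies to the images of $\Gamma_\vv$ and $L_\vv$. Hence tensoring the localization triangle of $R$ with $M$ gives that of $M$, and so $\Gamma_\pp M\cong\Gamma_\pp R\otimes_R M$ for any action.

\subsection*{An obstruction}

\begin{definition}
A \emph{wild family} in $\Derived(R)$ consists of objects $Y_\Sigma$ and $E_\Sigma$, indexed by the infinite sets $\Sigma$ of positive integers, such that
\begin{enumerate}
\item $Y_\Sigma\otimes_R E_\Sigma\neq0$,
\item $Y_\Sigma\otimes_R Y_\Sigma\otimes_R E_\Sigma=0$, and
\item $Y_\Sigma\otimes_R E_{\Sigma'}=0$ whenever $\Sigma\setminus\Sigma'$ is infinite.
\end{enumerate}
\end{definition}

An exact functor that preserves binary tensor products and kills no nonzero object takes wild families to wild families.

\begin{lemma}
\label{lem: wild}
If $\Derived(R)$ contains a wild family, then it has at least $2^{2^{\aleph_0}}$ Bousfield classes and a nonzero object with zero tensor square. It is not stratified by any action of a graded commutative Noetherian ring.
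\end{lemma}
\begin{proof}
Choose a collection $\mathcal{S}$ of $2^{\aleph_0}$ infinite sets of positive integers with finite pairwise intersections. For $\mathcal{T}\subset\mathcal{S}$ and $\Sigma'\in\mathcal{S}$, the object $E_{\Sigma'}$ lies in the Bousfield class of $\bigoplus_{\Sigma\in\mathcal{T}}Y_\Sigma$ exactly when $\Sigma'\notin\mathcal{T}$. So these classes are distinct.

The object $M=Y_\Sigma\otimes_R E_\Sigma$ is nonzero and $M\otimes_R M=0$. Suppose $\Derived(R)$ were stratified. Then $\Gamma_\pp M\neq0$ for some $\pp$, and by minimality $M$ builds $\Gamma_\pp R$. Hence $M\otimes_R M=0$ builds $\Gamma_\pp R\otimes_R M\neq 0$, which is impossible.
\end{proof}

\subsection*{Two known results}
These are the inputs to Section~\ref{sec: constructible}.

\begin{theorem}[{\cite[Theorem 8.1]{BIKstratifying}}]
\label{thm: formal}
If $R$ is a formal cdga with Noetherian cohomology, then $\Derived(R)$ is stratified by $H^*R$.
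\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Mathew}}]
\label{thm: mathew}
Let $R$ be a cdga whose cohomology is finitely generated and contains a unit of degree two. For each prime $\qq\subset H^0R$ there is an even periodic commutative $R$-algebra $\kappa(\qq)$ such that $H^0\kappa(\qq)$ is the residue field of $\qq$. If $K$ is an $R$-algebra, then a class in $H^*K$ is nilpotent provided its image in $H^*(K\otimes_R\kappa(\qq))$ is nilpotent for every $\qq$.
\end{theorem}

\section{Modules arising from an infinite exterior algebra}
\label{sec: exterior}

Let $\Lambda$ be the exterior algebra on odd generators $\eps_0,\eps_1,\dots$, with zero differential. For a set $J$ of indices let $\Lambda_J$ be its quotient by the $\eps_j$ with $j\notin J$. In particular we have quotients $\Lambda_{\geq m}$ and $\Lambda_\emptyset=\Q$. In this section $A$ is a $\Int/2$-graded cdga with a map $A\to\Lambda$, so all these quotients are $A$-algebras. We write $\otimes$ for $\otimes_A$, and we allow morphisms of either parity.

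\begin{definition}
The map $A\to\Lambda$ is \emph{essential} if, for every $j$, the image of $\eps_j$ in $H(\Lambda_{\{j\}}\otimes\Q)$ is zero.
\end{definition}

\begin{proposition}
\label{pro: essential}
If $A$ has an essential map to $\Lambda$, then $\Derived(A)$ contains a wild family.
\end{proposition}

\subsection*{Maps that vanish over the residue field}
The next argument is modelled on the proof of the mapping theorem of F\'elix and Halperin~\cite{FelixHalperin}.

\begin{lemma}
\label{lem: all vanish}
Suppose $A\to\Lambda$ is essential. After setting some generators to zero and renumbering the infinitely many that remain, every $\eps_j$ vanishes in $H(\Lambda\otimes\Q)$.
\end{lemma}
\begin{proof}
The algebra $\Lambda_{\{j\}}$ is the colimit over $m$ of the algebras $\Lambda_{\{j\}\cup[m,\infty)}$. So $\eps_j$ already vanishes in $H(\Lambda_{\{j\}\cup[m,\infty)}\otimes\Q)$ for some $m=m(j)>j$. Keep only a sequence of indices with $j_{i+1}\geq m(j_i)$, and renumber.

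Choose a cdga resolution of $\Q$ that is semifree as an $A$-module, and use it to represent $\Lambda_{\geq j}\otimes\Q$ by a cdga $B_j$. We now have $\eps_j=d\gamma_j$ in $B_j$. Adjoin an even polynomial variable $s$ with $ds=\eps_j$. The map $\Lambda_{\geq j}[s]\to\Lambda_{\geq j+1}$ killing $s$ and $\eps_j$ is a quasi-isomorphism, and hence so is $B_j[s]\to B_{j+1}$. The inclusion $B_j\to B_j[s]$ has the retraction $s\mapsto\gamma_j$. Therefore $H(B_j)\to H(B_{j+1})$ is injective for all $j$. Since $\eps_j$ vanishes in $H(B_j)$, it vanishes in $H(B_0)$.
\end{proof}

From now on we assume the conclusion of this lemma.

\begin{lemma}
\label{lem: ghosts}
For every $j$ there is a map $f_j:A\to C_j$ in $\Derived(A)$ such that
\begin{enumerate}
\item the map $\eps_j:\Lambda\to\Lambda$ factors in $\Derived(\Lambda)$ through $\Lambda\otimes f_j$, and
\item for all large $m$ we have $f_j\otimes N=0$ for every dg $\Lambda_{\geq m}$-module $N$.
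\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\to A$ be the fibre of $A\to\Q$. This map becomes zero on tensoring with $\Q$, because $\Q\to\Q\otimes\Q$ is split. By Lemma~\ref{lem: all vanish} the class $\eps_j$ lifts to $H(\Lambda\otimes I)$. A semifree resolution of $I$ is the union of its finite semifree submodules. So the lift comes from $H(\Lambda\otimes C)$ for some compact $C\to I$. Let $f_j:A\to C_j$ be the dual of $C\to A$. Dualizing the factorization $\Lambda\to\Lambda\otimes C\to\Lambda$ of $\eps_j$ gives (1).

The class $f_j\in H(C_j)$ vanishes in $H(C_j\otimes\Q)$, which is the colimit of the groups $H(C_j\otimes\Lambda_{\geq m})$. So for large $m$ the map $f_j\otimes\Lambda_{\geq m}$ is zero in $\Derived(\Lambda_{\geq m})$. This gives (2).
\end{proof}

\subsection*{Proof of Proposition~\ref{pro: essential}}
We use a standard observation. If $N'\to N\to N''$ is an exact triangle, $f'\otimes N'=0$ and $f''\otimes N''=0$, then $f'\otimes f''\otimes N=0$. Indeed $f''\otimes N$ lifts to the term involving $N'$, and that term is killed by $f'$.

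Choose inductively sets of indices $J_1<J_2<\cdots$ with $|J_i|=2^i$, such that Lemma~\ref{lem: ghosts}(2) holds for all $j\in J_i$ with $m=m_i:=\min J_{i+1}$. Put
\[ h_i=\bigotimes_{j\in J_i}f_j:A\longrightarrow D_i=\bigotimes_{j\in J_i}C_j. \]
For $\Sigma=\{i_1<i_2<\cdots\}$ let $E_\Sigma=\Lambda_{J_{i_1}\cup J_{i_2}\cup\cdots}$, and let $Y_\Sigma$ be the homotopy colimit of
\[ A\xrightarrow{\ h_{i_1}\ }D_{i_1}\xrightarrow{\ 1\otimes h_{i_2}\ }D_{i_1}\otimes D_{i_2}\longrightarrow\cdots. \]

By Lemma~\ref{lem: ghosts}(1), the product of the $\eps_j$ with $j\in J_{i_1}\cup\dots\cup J_{i_r}$ factors through $E_\Sigma\otimes h_{i_1}\otimes\dots\otimes h_{i_r}$. This product is nonzero in $E_\Sigma$. So $1\in H(E_\Sigma)$ survives at every stage of the telescope, and $Y_\Sigma\otimes E_\Sigma\neq0$.

Now fix $i$, and filter $E_\Sigma$ by powers of the ideal generated by its variables of index less than $m_i$. The subquotients are $\Lambda_{\geq m_i}$-modules. There are at most $2+\dots+2^i$ such variables, hence fewer than $2^{i+1}$ nonzero subquotients. If $i\notin\Sigma$ there are fewer than $2^i$. The observation above gives
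\[ h_i\otimes h_i\otimes E_\Sigma=0\ \text{ for all } i,\qquad h_i\otimes E_\Sigma=0\ \text{ for } i\notin\Sigma. \]
So every map in the telescope for $Y_\Sigma\otimes Y_\Sigma\otimes E_\Sigma$ is zero. If $\Sigma\setminus\Sigma'$ is infinite, then infinitely many maps in the telescope for $Y_\Sigma\otimes E_{\Sigma'}$ are zero. Both homotopy colimits vanish. \qed

\section{A Heisenberg algebra up to homotopy}
\label{sec: heisenberg}

Fix an integer $c\geq1$. We construct a free dg Lie algebra $\bb$ on five generators, one of which is $x$, such that the differential of each generator is divisible by $\ad_x^c$. We then prove a form of Kashiwara's lemma over it. In this section nothing is completed, and objects are homologically $\Int$-graded.

\subsection*{The Lie algebra $\bb$}
Let $\ff$ be the free Lie algebra on $x$ and $u$, both of degree zero. The \emph{weight} of a monomial is the number of occurrences of $u$. Put $u_i=x^i\cdot u$ and $\ell=3c+2$. By elimination, the weight two part of $\ff/(u_\ell)$ is identified with the antisymmetric part of $\Q[\xi,\eta]/(\xi^\ell,\eta^\ell)$ by
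\[ [u_i,u_j]\longmapsto \xi^i\eta^j-\xi^j\eta^i. \]
Here $x$ acts as multiplication by $\xi+\eta$. Consider the antisymmetric element
\[ z_0=\sum_{i=c}^{3c+1}(-1)^i\xi^i\eta^{4c+1-i}. \]
Direct computation gives
\begin{equation}
\label{eq: z0}
(\xi+\eta)z_0=0,\qquad (\xi\eta)^cz_0=\xi^{\ell-2}\eta^{\ell-1}-\xi^{\ell-1}\eta^{\ell-2}\neq0.
\end{equation}
By the hard Lefschetz theorem for $\CP^{\ell-1}\times\CP^{\ell-1}$, multiplication by $(\xi+\eta)^{2c}$ is a bijection from polynomial degree $2c+1$ to polynomial degree $4c+1$. It commutes with interchanging the variables. So there is $q\in\ff$ of weight two such that $x^{2c}\cdot q$ represents $z_0$. Put
\[ q_i=x^i\cdot q,\qquad y=q_{2c-1},\qquad z=q_{2c}=[x,y]. \]
By~\eqref{eq: z0}, $q_i\in(u_\ell)$ for $i>2c$. The Leibniz rule then gives, modulo $(u_\ell)$,
\begin{equation}
\label{eq: catalan}
x^{4c-2}\cdot[q_0,q_1]\equiv\left(\binom{4c-2}{2c-1}-\binom{4c-2}{2c}\right)[y,z],\qquad x^{4c-1}\cdot[q_0,q_1]\equiv0.
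\end{equation}
The coefficient of $[y,z]$ is nonzero.

Adjoin to $\ff$ a free generator $a$ of degree one and weight one, with $da=u_\ell$. The boundaries in degree zero form the ideal $(u_\ell)$. So there are Lie polynomials $z_1$ and $b_1$ in $x,u,a$, of degree one and of weights two and four respectively, such that
\[ dz_1=[x,z],\qquad db_1=x^{4c-1}\cdot[q_0,q_1]. \]

\begin{definition}
\label{def: b}
Let $\bb$ be the free Lie algebra on $x,u,a,b,g$, where $b$ and $g$ have weight four and degrees one and two respectively. Let $W_0$ be the span of $u,a,b,g$. Put $dx=0$ and $dw=x^c\cdot\omega^0(w)$ for $w\in W_0$, where
\[ \omega^0(u)=0,\quad \omega^0(a)=x^{\ell-c}\cdot u,\quad \omega^0(b)=x^{3c-2}\cdot[q_0,q_1],\quad \omega^0(g)=x\cdot b-b_1. \]
\end{definition}

Each $\omega^0(w)$ is a cycle of bracket length at least two, so $d^2=0$. Let $T$ be the enveloping algebra of $\bb$, which is the tensor algebra on the five generators, and let $T^+$ be its augmentation ideal. By~\eqref{eq: catalan} the Heisenberg relations hold in $H_0(T)$:
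\begin{equation}
\label{eq: heisenberg}
[x,y]=z,\qquad [x,z]=[y,z]=0.
\end{equation}

\subsection*{Koszul objects}
Put $n=c+4$. Define left dg $T$-modules
\[ K=Te_0\oplus Te_1,\quad \partial e_1=xe_0,\qquad\quad K'=Tv_0\oplus Tv_1,\quad \partial v_1=x^nv_0, \]
where subscripts are degrees. They have chain endomorphisms
\[ \zeta(e_0)=ze_0,\quad \zeta(e_1)=ze_1+z_1e_0,\qquad\quad \chi(v_0)=x^cv_0,\quad \chi(v_1)=x^cv_1. \]
The generator $g$ was included for the sake of the next lemma.

\begin{lemma}
\label{lem: x nilpotent}
Every element of $H_*(K)$ is killed by a power of $x$.
\end{lemma}
\begin{proof}
Right multiplication by $x$ is injective on $T$, so $K\to T/Tx$ is a quasi-isomorphism. By elimination, $T/Tx$ is the tensor algebra on the letters $x^i\cdot w$ with $i\geq0$ and $w\in\{u,a,b,g\}$. Left multiplication by $x$ becomes the derivation $\ad_x$.

Both $d$ and $\ad_x$ preserve weight. In each weight the filtration by number of letters is finite. On the associated graded complex the differential is determined by
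\[ x^i\cdot a\mapsto x^{i+\ell}\cdot u,\qquad x^i\cdot g\mapsto x^{i+c+1}\cdot b, \]
and the other letters are cycles. So the homology of the $r$-letter part is the $r$th tensor power of $\Q[x]/(x^\ell)\oplus\Q[x]/(x^{c+1})$, on which $x$ acts nilpotently. Hence $x$ is nilpotent on the homology in each weight.
\end{proof}

\begin{lemma}
\label{lem: zeta torsion}
If a chain map $\nu:K\to K$ of $T$-modules is zero on $H_0$, then $\nu\zeta^m$ is null-homotopic for all large $m$.
\end{lemma}
\begin{proof}
After a homotopy we may assume $\nu(e_0)=0$. Then $\gamma=\nu(e_1)$ is a cycle, and $\nu\zeta^m$ sends $e_0$ to $0$ and $e_1$ to $z^m\gamma$. By Lemma~\ref{lem: x nilpotent}, $x^m[\gamma]=0$ for large $m$.

The relations~\eqref{eq: heisenberg} give $y^mx=xy^m-mzy^{m-1}$ in $H_0(T)$. By induction $y^mx^m\equiv(-1)^mm!\,z^m$ modulo $xH_0(T)$. Hence $z^m\gamma=x\gamma'+\partial\gamma''$ for some cycle $\gamma'$ of degree one and some $\gamma''$ of degree two. The assignment $e_0\mapsto\gamma'$, $e_1\mapsto\gamma''$ is a null-homotopy.
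\end{proof}

The following proposition says that, up to a power of $\zeta$, four copies of $K$ form a retract of one copy of $K'$.

\begin{proposition}
\label{pro: kashiwara}
There are an integer $c'\geq1$, chain maps $\alpha:K^4\to K'$ and $\beta:K'\to K^4$ of $T$-modules with matrix entries in $T^+$, and a $T$-linear map $h:K^4\to K^4$ of degree one, such that
\begin{equation}
\label{eq: kashiwara}
\zeta^{c'}=\beta\chi\alpha+\partial h+h\partial.
\end{equation}
Here $\zeta$ acts diagonally on $K^4$.
\end{proposition}
\begin{proof}
Put
\[ p=\sum_{l=0}^{n-1}\frac{(-1)^l}{l!}z^{n-1-l}y^lx^l. \]
In $H_0(T)$ the product $xp$ telescopes to a scalar multiple of $y^{n-1}x^n$. In $H_0(K)$ we have $xy^me_0=mzy^{m-1}e_0$. It follows that $x^ny^me_0=0$ for $0\leq m<n$, and that in the same range
\[ py^me_0=\sum_{l}(-1)^l\binom{m}{l}z^{n-1}y^me_0=\delta_{m0}\,z^{n-1}e_0. \]

A class in $H_0(K')$ killed by $x$ is the image of $e_0$ under some chain map $K\to K'$. Likewise, a class in $H_0(K)$ killed by $x^n$ is the image of $v_0$ under some chain map $K'\to K$. So for $0\leq i,j\leq3$ there are chain maps with
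\[ \alpha_i(e_0)=\frac{z^{3-i}}{(c+i)!}\,p\,x^iv_0,\qquad \beta_j(v_0)=y^{c+j}e_0. \]
In $H_0(K)$ we find
\[ \beta_j\chi\alpha_i(e_0)=\frac{z^{3-i}}{(c+i)!}\,p\,x^{c+i}y^{c+j}e_0=\delta_{ij}\,z^{2n-2}e_0. \]
Thus every entry of the matrix $(\beta_j\chi\alpha_i)-\zeta^{2n-2}$ is zero on $H_0$. Choose $m\geq1$ for which Lemma~\ref{lem: zeta torsion} holds for all the entries. Take $\alpha=(\alpha_i\zeta^m)$, $\beta=(\zeta\beta_j)$ and $c'=2n-1+m$. The entries of $\zeta$ lie in $T^+$, and hence so do those of $\alpha$ and $\beta$.
\end{proof}

\section{Folding Lie algebras}
\label{sec: folding}

From now on we retain only the parity of the degrees in Section~\ref{sec: heisenberg}, except at one point in the proof of Proposition~\ref{pro: persistent}. Let $E$ have one even and one odd basis element. Put
\[ W_1=\langle v_0,v_1\rangle\otimes E,\qquad W=W_0\oplus W_1,\qquad V=\Q x\oplus W. \]
The space $W$ has four even and four odd basis elements, and we fix an isomorphism $W\cong E^4$. None of these spaces depends on $c$.

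\subsection*{Divisible differentials}

\begin{definition}
For an odd linear map $\omega:W\to\LL^{\geq2}(V)$, let $d$ be the derivation of $\LL(V)$ with $dx=0$ and $dw=x^c\cdot\omega(w)$ for $w\in W$. We call $\omega$ a \emph{$c$-structure} if $d\omega=0$. The set of $c$-structures is denoted $\mathcal{X}_c$.
\end{definition}

Since $\ad_x$ is injective on $\LL^{\geq2}$, the condition is equivalent to $d^2=0$. The set $\mathcal{X}_c$ contains $0$ and is closed in the topology given by bracket length.

A $c$-structure determines a second differential. Let $\rho$ be the Lie endomorphism of $\LL(V)$ with $\rho x=x$ and $\rho w=x^c\cdot w$. Let $\bar d$ be the derivation with $\bar dx=0$ and $\bar dw=\rho\omega(w)$. Checking on generators gives $\bar d\rho=\rho d$, and then $\bar d^2w=\rho d\omega(w)=0$.

\begin{definition}
A $d$-cycle $l$ is \emph{persistent} if $\rho l$ is not a $\bar d$-boundary.
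\end{definition}

A persistent cycle is not a $d$-boundary. The cycle $x$ is always persistent, since $\bar d$-boundaries lie in $\LL^{\geq2}$.

\subsection*{The product with a circle}
Fix $c$, and take $\bb$, $c'$, $\alpha$, $\beta$ and $h$ from Section~\ref{sec: heisenberg}. Tensoring with $E$, we regard~\eqref{eq: kashiwara} as an identity for maps between the dg $T$-modules
\[ P=K\otimes W\cong K^4\otimes E\qquad\text{and}\qquad M=K'\otimes E. \]
Let $\omega'$ be a $c'$-structure, with associated maps $d'$, $\bar d'$ and $\rho'$.

Let $\uu$ be the complete free Lie algebra on $x$, $W_0$, $e_0\otimes W$ and $e_1\otimes W$. Both $\uu$ and $\LL(V)$ contain $\bb$, so they are $T$-modules under the adjoint action. We identify $P$ with the $T$-submodule of $\uu$ generated by the $e_i\otimes W$, and $M$ with the $T$-submodule of $\LL(V)$ generated by $W_1$.

Define a Lie map $\iota:\LL(V)\to\uu$ and an odd derivation $\sigma:\LL(V)\to\uu$ along $\iota$ by
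\[ \iota x=z,\quad \iota w=e_0\otimes w,\qquad \sigma x=z_1,\quad \sigma w=e_1\otimes w. \]
Extend the differential of $\bb$ to a derivation of $\uu$ by setting $d\iota w=\iota d'w$ and $d\sigma w=[x,\iota w]-\sigma d'w$. Then
\begin{equation}
\label{eq: circle}
d\iota=\iota d',\qquad d\sigma+\sigma d'=\ad_x\iota.
\end{equation}
Indeed, these are in turn identities between derivations along $\iota$, and they hold on generators. Geometrically, we have multiplied $(\LL(V),d')$ by a circle and glued the result to $\bb$ along the torus spanned by $x$ and $z$.

For an odd map $f:W\to\LL(V)$, let $\Omega_f:P\to\uu$ be the odd $T$-linear map with
\[ \Omega_f(e_0\otimes w)=\iota f(w),\qquad \Omega_f(e_1\otimes w)=-\sigma f(w). \]
Since $\iota[x,l]=[z,\iota l]$ and $\sigma[x,l]=[z_1,\iota l]+[z,\sigma l]$, we have $\Omega_{x\cdot f}=\Omega_f\zeta$. Put $\Omega=\Omega_{\omega'}$, which takes values in $\uu^{\geq2}$. On $P$ we then have
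\begin{equation}
\label{eq: Omega}
d=\partial+\Omega\zeta^{c'},\qquad d\Omega=-\Omega\partial.
\end{equation}
The maps $d-\partial$ and $d\Omega+\Omega\partial$ are $T$-linear, so it suffices to check these identities on generators. There the first is the definition of $d$. The second follows from~\eqref{eq: circle} and $d'\omega'=0$.

\begin{lemma}
\label{lem: fixed point}
Let $\GG=\prod_{m\geq1}\GG_m$ be the completion of a Lie algebra with a positive length grading. Let $\bb\to\GG$ be a Lie map, and let $\mu:P\to\GG$ be even and $T$-linear. There is a unique Lie map $\phi:\uu\to\GG$ that extends the given map on $\bb$ and satisfies $\phi=\mu-\phi\Omega h$ on $P$.
\end{lemma}
\begin{proof}
Both sides of the equation are $T$-linear, so it is a fixed point equation for the values of $\phi$ on the generators $e_i\otimes w$. If two Lie maps agree on generators modulo $\GG^{\geq m}$, then they agree on $\uu^{\geq2}$ modulo $\GG^{\geq m+1}$. Since $\Omega$ takes values in $\uu^{\geq2}$, the right hand side is a contraction.
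\end{proof}

\subsection*{The fold}
Let $\phi:\uu\to\LL(V)$ be the Lie map that is the identity on $\bb$ and satisfies
\begin{equation}
\label{eq: phi}
\phi=\alpha-\phi\Omega h\quad\text{on }P.
\end{equation}
Define $\omega=\Phi(\omega'):W\to\LL^{\geq2}(V)$ to be $\omega^0$ on $W_0$, and for $e\in E$ put
\[ \omega(v_0\otimes e)=\phi\Omega\beta(v_0\otimes e),\qquad \omega(v_1\otimes e)=x^4\cdot(v_0\otimes e)+\phi\Omega\beta(v_1\otimes e). \]
Let $d$ be the derivation of $\LL(V)$ with $dx=0$ and $dw=x^c\cdot\omega(w)$. It extends the differential of $\bb$. Because $n=c+4$, it satisfies
\begin{equation}
\label{eq: d on M}
d=\partial+\phi\Omega\beta\chi\quad\text{on }M.
\end{equation}

\begin{proposition}
\label{pro: fold}
The construction above has the following properties.
\begin{enumerate}
\item The map $\omega$ is a $c$-structure, so $\Phi$ is a map $\mathcal{X}_{c'}\to\mathcal{X}_c$.
\item The Lie map $\varphi=\phi\iota$ and the odd derivation $s=\phi\sigma$ along $\varphi$ satisfy
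\[ d\varphi=\varphi d',\qquad ds+sd'=\ad_x\varphi. \]
Both send $\LL^{\geq m}$ into $\LL^{\geq m+1}$ for every $m\geq 1$.
\item If two $c'$-structures agree modulo $\LL^{\geq m}$, then their images under $\Phi$ agree modulo $\LL^{\geq m+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $\Delta=d\phi-\phi d$ is zero. It is a derivation along $\phi$ and vanishes on $\bb$. Using~\eqref{eq: Omega}, \eqref{eq: phi} and~\eqref{eq: d on M}, we compute on $P$:
\begin{align*}
d\phi&=d\alpha-\phi d\Omega h-\Delta\Omega h=\alpha\partial+\phi\Omega(\beta\chi\alpha+\partial h)-\Delta\Omega h,\\
\phi d&=\phi\partial+\phi\Omega\zeta^{c'}=\alpha\partial+\phi\Omega(\zeta^{c'}-h\partial).
\end{align*}
By~\eqref{eq: kashiwara}, $\Delta=-\Delta\Omega h$ on $P$. If $\Delta$ sends the generators of $\uu$ into $\LL^{\geq m}$, then it sends $\uu^{\geq2}$ into $\LL^{\geq m+1}$. By the last equation it then sends the generators into $\LL^{\geq m+1}$. So $\Delta=0$.

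On $M$ we now have
\[ d^2=\phi\Omega\beta\chi\partial+\phi d\Omega\beta\chi=\phi\Omega(\beta\chi\partial-\partial\beta\chi)=0. \]
Also $d^2=0$ on $\bb$, which proves (1).

The identities in (2) follow from~\eqref{eq: circle} and $\Delta=0$. The elements $\varphi x=z$ and $sx=z_1$ lie in $\LL^{\geq2}$. So do $\varphi w$ and $sw$, by~\eqref{eq: phi}, since $\alpha$ has entries in $T^+$. This gives the statement about lengths.

For (3), note that $\iota$ and $\sigma$ do not depend on $\omega'$. So the two maps $\Omega$ agree modulo $\uu^{\geq m}$. By uniqueness in Lemma~\ref{lem: fixed point}, applied to $\LL(V)/\LL^{\geq m}$, the two maps $\phi$ agree modulo $\LL^{\geq m}$. Hence so do the two $T$-linear maps $\phi\Omega$. Since $\beta$ has entries in $T^+$, the two maps $\phi\Omega\beta$ agree modulo $\LL^{\geq m+1}$.
\end{proof}

\subsection*{Persistent cycles}
We must check that folding does not destroy the homology classes we want.

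\begin{proposition}
\label{pro: persistent}
The map $\varphi$ takes persistent cycles for $\omega'$ to persistent cycles for $\omega$.
\end{proposition}

The proof uses an auxiliary dg Lie algebra. Let $\gl$ be the quotient of $\ff/(u_\ell)$ by the elements of weight at least three. It is a finite dimensional even Lie algebra, graded by bracket length. The element $\bar z=[u_{\ell-2},u_{\ell-1}]$ is nonzero, homogeneous and central in $\gl$. Consider the $\gl$-module
\[ N=(U\gl/U\gl\,x)\otimes W, \]
graded by length with $W$ in length one. Let $\JJ$ be the free Lie algebra on $N$, completed with respect to this grading, and put $\GG=\gl\ltimes\JJ$.

Let $i:\LL(V)\to\GG$ be the Lie map with $ix=\bar z$ and $iw=1\otimes w$. It sends the closed ideal $I$ generated by $W$ into $\JJ$. The element $x\in\gl$ commutes with the image of $i$. So there is a derivation $d$ of $\GG$ with
\[ d\gl=0,\qquad d(m\otimes w)=m\cdot i\bar d'w\quad(m\in U\gl). \]
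It satisfies $di=i\bar d'$ and $d^2=0$.

\begin{lemma}
\label{lem: retraction}
If $l\in\LL(V)$ and $il$ is a boundary in $\GG$, then $l$ is a $\bar d'$-boundary.
\end{lemma}
\begin{proof}
Extend $\bar z,x$ to a homogeneous basis of $\gl$. Let $C\subset U\gl$ be the span of the ordered monomials in the additional basis elements. This is a subcoalgebra, and we denote its counit by $\epsilon$. By the Poincar\'e--Birkhoff--Witt theorem, $N=C\otimes\Q[\bar z]\otimes W$. Define a Lie map $r:\JJ\to I$ by
\[ r(m\bar z^j\otimes w)=\epsilon(m)\,x^j\cdot w\qquad(m\in C). \]
It is continuous, because it divides lengths by at most the length of $\bar z$.

An element $m\in C$ acts on an iterated bracket through its iterated coproduct. The ideal $I$ is topologically generated by the elements $x^j\cdot w$. It follows that
\[ r(m\cdot il')=\epsilon(m)\,l'\qquad(m\in C,\ l'\in I). \]
In particular $ri$ is the identity on $I$, and $rd(m\cdot il')=\epsilon(m)\bar d'l'=\bar d'r(m\cdot il')$. The span of the elements $m\cdot il'$ contains $N$, so $rd=\bar d'r$.

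Now suppose that $il$ lies in $d\GG=d\JJ\subset\JJ$. Since $\bar z\neq0$, the coefficient of $x$ in $l$ is zero, so $l\in I$. Applying $r$ shows that $l$ is a $\bar d'$-boundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro: persistent}]
It suffices to construct a Lie map $\psi:\LL(V)\to\GG$ with
\begin{equation}
\label{eq: psi}
\psi\rho\varphi=i\rho',\qquad \psi\bar d=d\psi.
\end{equation}
For then, if $\rho\varphi l$ is a $\bar d$-boundary, $i\rho'l$ is a boundary in $\GG$. By Lemma~\ref{lem: retraction}, $l$ is not persistent.

On $\bb$, let $\psi$ send $x$ and $u$ to their classes in $\gl$ and kill $a$, $b$ and $g$. Then $\psi\rho\omega^0=0$. Indeed $\rho\omega^0(a)=u_\ell$, the element $\rho\omega^0(b)$ has weight four, and $\rho\omega^0(g)$ is odd. So $\psi\bar d=0=d\psi$ on $\bb$, and $\psi\rho$ kills the boundaries of $\bb$. On the weight two part of $\ff/(u_\ell)$ the map $\rho$ is multiplication by $(\xi\eta)^c$. Hence~\eqref{eq: z0} gives
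\[ \psi\rho z=\bar z. \]

Let $T$ act on $\GG$ through $\psi\rho:\bb\to\gl$. Let $\kappa:P\to\JJ$ be the $T$-linear map with $\kappa(e_0\otimes w)=1\otimes w$ and $\kappa(e_1\otimes w)=0$. Then $\kappa\partial=0$. In terms of the $\Int$-grading of $K$, the map $\kappa$ vanishes on $K_{>0}\otimes W$. So $\kappa h=0$, and~\eqref{eq: kashiwara} gives
\[ \kappa\zeta^{c'}=\kappa\beta\chi\alpha. \]
Complete the definition of $\psi$ by setting $\psi=\kappa\beta$ on $W_1$. Then $\psi\rho=\kappa\beta\chi$ on $W_1$, and hence on $M$ by $T$-linearity.

Let $\tau:\uu\to\GG$ be the Lie map equal to $\psi\rho$ on $\bb$ and to $\kappa\zeta^{c'}$ on $P$. Checking on generators gives $\tau\iota=i\rho'$ and $\tau\sigma=0$. Therefore
\[ \tau\Omega(e_0\otimes w)=i\rho'\omega'(w)=d(1\otimes w),\qquad \tau\Omega(e_1\otimes w)=0. \]
In other words $\tau\Omega=d\kappa$. In particular $\tau\Omega h=0$, so on $P$ we have
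\[ \tau=\kappa\beta\chi\alpha=\psi\rho\alpha-\tau\Omega h. \]
By~\eqref{eq: phi} the map $\psi\rho\phi$ satisfies the same equation, and it agrees with $\tau$ on $\bb$. Lemma~\ref{lem: fixed point} shows that $\psi\rho\phi=\tau$. Composing with $\iota$ gives the first identity in~\eqref{eq: psi}.

It remains to check the second identity on $W_1$. For $e\in E$ we have
\[ \psi\rho\bigl(x^4\cdot(v_0\otimes e)\bigr)=\kappa\beta(x^nv_0\otimes e)=\kappa\partial\beta(v_1\otimes e)=0. \]
So for every $w\in W_1$,
\[ \psi\bar dw=\psi\rho\omega(w)=\psi\rho\phi\Omega\beta w=\tau\Omega\beta w=d\kappa\beta w=d\psi w. \qedhere \]
\end{proof}

\subsection*{An infinite torus}
For a cdga $B$, put $B\hot\LL(V)=\lim_m B\otimes_\Q(\LL(V)/\LL^{\geq m})$. Given a differential on $\LL(V)$, a \emph{Maurer--Cartan element} is an odd $\theta\in B\hot\LL(V)$ with $d\theta+\frac12[\theta,\theta]=0$.

\begin{theorem}
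\label{thm: torus}
For every $c\geq1$ there are a differential $d$ on $\LL(V)$ with $dV\subset\LL^{\geq c+2}$ and a Maurer--Cartan element $\theta\in\Lambda\hot\LL(V)$ with the following property. For every $j$ the image of $\theta$ in $\Lambda_{\{j\}}\hot\LL(V)$ is $\eps_jx_j$, where $x_j$ is an even cycle that is not a boundary.
\end{theorem}
\begin{proof}
Put $c_0=c$ and $c_{j+1}=c_j'$. Proposition~\ref{pro: fold} gives maps $\Phi_j:\mathcal{X}_{c_{j+1}}\to\mathcal{X}_{c_j}$. By part (3) of that proposition the limits
\[ \omega_j=\lim_{m\to\infty}\Phi_j\Phi_{j+1}\cdots\Phi_m(0)\in\mathcal{X}_{c_j} \]
exist and satisfy $\omega_j=\Phi_j(\omega_{j+1})$. Let $d_j$ be the differential of $\omega_j$, and let $\varphi_j$ and $s_j$ be the maps attached to the fold $\omega_j=\Phi_j(\omega_{j+1})$. Take $d=d_0$ and $x_j=\varphi_0\cdots\varphi_{j-1}(x)$. The cycle $x$ is persistent for $\omega_j$. So $x_j$ is persistent by Proposition~\ref{pro: persistent}, and in particular it is not a boundary.

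Since $\eps_j^2=0$, the map $\Psi_j=\varphi_j+\eps_js_j$ is a $\Lambda$-linear Lie endomorphism of $\Lambda\hot\LL(V)$. Proposition~\ref{pro: fold}(2) says that
\[ (d_j+\ad_{\eps_jx})\Psi_j=\Psi_jd_{j+1}. \]
Consequently $\Theta_j(\theta')=\eps_jx+\Psi_j\theta'$ takes Maurer--Cartan elements for $d_{j+1}$ to Maurer--Cartan elements for $d_j$. Each $\Psi_j$ raises length, so $\theta=\lim_m\Theta_0\Theta_1\cdots\Theta_m(0)$ exists and is a Maurer--Cartan element for $d_0$. Setting all variables other than $\eps_j$ to zero leaves $\eps_jx_j$.
\end{proof}

\section{Spaces and cochains}
\label{sec: spaces}

\subsection*{Cochains on the Lie algebra}
Take $d$ and $\theta$ from Theorem~\ref{thm: torus}. Let $Z_m$ be the dual of the length $m$ part of $\LL(V)$, with parity reversed, and put $Z=\bigoplus_mZ_m$. The continuous Chevalley--Eilenberg algebra is the $\Int/2$-graded cdga
\[ A=(\Sym Z,\ d_{\mathrm{CE}}+d^\vee). \]
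Here $d_{\mathrm{CE}}$ is quadratic and dual to the bracket, and $d^\vee$ is linear and dual to $d$. The signs are fixed by requiring the tautological element $\theta_A\in A\hot\LL(V)$ to be a Maurer--Cartan element. Maps of cdgas $A\to B$ then correspond to Maurer--Cartan elements of $B\hot\LL(V)$. So $\theta$ defines a map $A\to\Lambda$. The resulting augmentation $A\to\Q$ sends $\theta_A$ to zero.

\begin{lemma}
\label{lem: is essential}
The map $A\to\Lambda$ is essential.
\end{lemma}
\begin{proof}
Fix $j$, and let $\TT$ be the completed tensor algebra on $V$. The Poincar\'e--Birkhoff--Witt decomposition makes $\LL(V)$ a direct summand of $\TT$ as a complex. So $x_j$ is not a boundary in $\TT$. Hence it is not a boundary in $Q=\TT^{\geq1}/\TT^{\geq m}$ for some $m$. Otherwise the solutions of $dl=x_j$ in these quotients would form an inverse system of nonempty finite dimensional affine spaces, and such a system has a nonempty limit.

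Let $Y$ be $A\otimes_\Q Q$, with the tensor product differential plus left multiplication by $\theta_A$. The Maurer--Cartan equation says that $Y$ is a dg $A$-module and that $\theta_A$ is a cycle in it. The filtration by length shows that $Y$ is semifree. Let $f:A\to Y$ be the odd map given by the cycle $\theta_A$. Then $f\otimes_A\Q=0$.

The module $Y'=\Lambda_{\{j\}}\otimes_AY$ is $\Lambda_{\{j\}}\otimes_\Q Q$ with differential $d+\eps_jx_j$, and $f$ induces the cycle $\eps_jx_j$ in it. Suppose this cycle were the boundary of $l+\eps_jl'$. Then $dl=0$ and $x_j=x_jl-dl'$, so $[x_j]=[x_j][l]$ in the nilpotent ring $H(Q)$. This forces $[x_j]=0$, a contradiction.

So some homogeneous linear functional on $Y'$ vanishes on boundaries and takes the value $1$ on $\eps_jx_j$. Up to a change of parity, $\Lambda_{\{j\}}$ is isomorphic to its own linear dual as a module. Hence this functional is the $\eps_j$-coefficient of an even map of dg modules $Y'\to\Lambda_{\{j\}}$, which sends $\eps_jx_j$ to $\eps_j$. Thus multiplication by $\eps_j$ on $\Lambda_{\{j\}}$ factors through $\Lambda_{\{j\}}\otimes_Af$. It therefore becomes zero on applying $-\otimes_A\Q$.
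\end{proof}

\subsection*{Proof of Theorem~\ref{thm: main}}
Apply Theorem~\ref{thm: torus} with $c$ at least the height of the prescribed Postnikov section. Give the four odd basis elements of $V$ degree one and the five even ones degree two. This grades the free Lie algebra on $V$. It also grades $Z$, where the dual of an element of degree $m$ has codegree $m+1$. With this grading $(\Sym Z,d_{\mathrm{CE}})$ is the minimal Sullivan model of the wedge $F$; see~\cite[\S 24]{FHT}.

Since $d$ is odd and $dV\subset\LL^{\geq3}$, we can write $d=\sum_{j\geq1}d_{(j)}$, where the derivation $d_{(j)}$ raises degree by $2j-1$. With $t$ of codegree two, put
\[ R=\Bigl(\Q[t]\otimes_\Q\Sym Z,\ \ d_{\mathrm{CE}}+\sum_{j\geq1}t^jd_{(j)}^\vee\Bigr). \]
The sum is finite on each element, and the derivation has codegree one. Its square is zero, because it is zero after setting $t=1$, and that substitution is injective in each codegree. The generators of $R$ have codegree at least two, there are finitely many in each codegree, and their differentials are decomposable. So $R$ is the minimal model of a simply connected rational space $X$. The sequence $\Q[t]\to R\to R/(t)$ is realized by a fibration $F\to X\to\CP^\infty$; see~\cite[\S 17]{FHT}.

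The map $d^\vee$ vanishes on $Z_m$ for $m\leq c+1$. These summands contain every generator of $Z$ of codegree at most $c+2$. So $X$ and $\CP^\infty\times F$ have the same Postnikov sections up to that height. The space $\Q\oplus Z_1$ consists of cocycles and restricts isomorphically onto $H^*F$. By the Leray--Hirsch theorem $H^*X=\Q[t]\otimes_\Q(\Q\oplus Z_1)$. The differential maps $Z_2$ onto $\Sym^2Z_1$, so the product of any two classes in $Z_1$ is zero. This proves (1).

Setting $t=1$ identifies dg modules over $R[t^{-1}]$ with $\Int/2$-graded dg modules over $A$, compatibly with tensor products. By Lemma~\ref{lem: is essential} and Proposition~\ref{pro: essential}, the category $\Derived(R[t^{-1}])$ contains a wild family. The forgetful functor to $\Derived(R)$ preserves binary tensor products and kills no nonzero object. So $\Derived(R)$ contains a wild family, and Lemma~\ref{lem: wild} gives (2) and (3). \qed

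\section{Stratifying constructible spaces}
\label{sec: constructible}

\begin{definition}
\label{def: constructible}
The \emph{constructible} spaces form the smallest class of spaces such that:
\begin{enumerate}
\item it contains every space whose cochain algebra is formal with finitely generated cohomology;
\item it is closed under rational equivalences, retracts and homotopy pushouts;
\item it contains the total space of a fibration whenever it contains the base, the base and fibre are simply connected, and the fibre has finite dimensional total rational homotopy.
\end{enumerate}
\end{definition}

\subsection*{Points}
A \emph{point} of a cdga $R$ is a map, in the homotopy category of cdgas, from $R$ to a graded field $K=k[v^{\pm1}]$ with zero differential, where $v$ has codegree two. Its \emph{kernel} is the kernel of $H^*R\to K$. Every evenly graded domain embeds in such a $K$: let $k$ be its ungraded fraction field, and send an element $r$ of codegree $2m$ to $rv^m$.

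We say $R$ is \emph{generated by points} if its points together build $R$. For connective algebras a condition of this kind is studied in~\cite{AJL}.

\begin{lemma}
\label{lem: generated}
If $X$ is constructible, then $\chains^*X$ is generated by points.
\end{lemma}
\begin{proof}
If $R$ is formal with Noetherian cohomology, then every homogeneous prime $\pp$ is the kernel of a point. By Theorem~\ref{thm: formal} that point builds $\Gamma_\pp R$, and these objects build $R$.

If $R\to R'$ is a map of cdgas and $R'$ is generated by points, then the points of $R$ build $R'$. This handles retracts. It also handles homotopy pushouts, by the Mayer--Vietoris triangle.

For a fibration as in (3), the relative Sullivan model has finitely many generators~\cite[\S 15]{FHT}. So it suffices to show that a free extension $R[w]$ by one generator is generated by points if $R$ is. The module $R[w]$ is built by the algebras $K\otimes_RR[w]=K[w]$, where $K$ runs over the points of $R$. In $K$ the element $dw$ is a unit or zero. So $K[w]$ is either acyclic or formal with Noetherian cohomology, and in both cases it is generated by points.
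\end{proof}

\begin{lemma}
\label{lem: same kernel}
If $H^*R$ is finitely generated, then two points of $R$ with the same kernel build each other.
\end{lemma}
\begin{proof}
Two such points $K$ and $K'$, with kernel $\pp$, are extensions of the graded fraction field of $H^*R/\pp$. Their tensor product over that field is nonzero. So it maps to an evenly graded domain, and hence to some $k[v^{\pm1}]$. This graded field is free over both $K$ and $K'$. We may therefore assume that the two points have the same target $K$ and agree on cohomology.

Extend both points to $\widetilde R=R[v^{\pm1}]$ by $v\mapsto v$. The extensions have the same kernel $\qq$ in $H^0\widetilde R$. Consider either of them. Theorem~\ref{thm: mathew}, applied to $1\in K$, gives a prime $\qq'$ with $K\otimes_{\widetilde R}\kappa(\qq')\neq0$. We must have $\qq'=\qq$, since otherwise some element of $H^0\widetilde R$ would act on this object both as zero and invertibly. The object is a nonzero sum of suspensions of $K$, and also of $\kappa(\qq)$. So each of the two points generates $\loc(\kappa(\qq))$, over $\widetilde R$ and hence over $R$.
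\end{proof}

\subsection*{Proof of Theorem~\ref{thm: constructible}}
Put $R=\chains^*X$ and fix a homogeneous prime $\pp$. Only minimality has to be checked. The functor $\Gamma_\pp$ fixes the points with kernel $\pp$ and kills all other points. Let $N\in\Im\Gamma_\pp$ be nonzero. By Lemmas~\ref{lem: generated} and~\ref{lem: same kernel}, a single point $K$ with kernel $\pp$ builds $\Gamma_\pp R$.

Then $K\otimes_RN$ builds $\Gamma_\pp R\otimes_RN\cong N$, so it is nonzero. It is a sum of suspensions of $K$, and it is built by $N$. Hence $N$ builds $K$, and so $N$ builds $\Gamma_\pp R$ and all of $\Im\Gamma_\pp$. \qed

\section{Finitely fibred spaces over $B$}
\label{sec: fibred}

\begin{proof}[Proof of Corollary~\ref{cor: fibred}]
Suppose $H^*B$ is finite dimensional. Then a finitely fibred space over $B$ has finite dimensional cohomology. It is rationally a finite complex, and hence constructible, so Theorem~\ref{thm: constructible} applies. This case was already observed in~\cite{Shamir}.

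Suppose instead that $H^*B$ is infinite dimensional, and let $S$ be a minimal model of $B$. Since $H^*B$ is finitely generated, $S$ contains a cocycle $b$ of codegree $2m\geq4$ whose class is not nilpotent. Let $S'$ be the free extension of $S$ by a cocycle $t$ of codegree two and an odd generator $w$ with $dw=t^m-b$. It is quasi-isomorphic to $S[t]/(t^m-b)$. So $S'$ is compact over $S$, and $t$ is not nilpotent in $H^*S'$.

Let $R$ and $A$ be as in Section~\ref{sec: spaces}, and put $R'=S'\otimes_{\Q[t]}R$. Since $R$ is compact over $\Q[t]$, the cdga $R'$ is compact over $S$. It models a simply connected space that is finitely fibred over $B$.

The algebra $R'[t^{-1}]$ corresponds to the $\Int/2$-graded cdga $A'\otimes_\Q A$, where $A'=S'/(t-1)$ has nonzero cohomology. The functor $A'\otimes_\Q-$ preserves tensor products and kills no nonzero object. So $\Derived(R'[t^{-1}])$ contains a wild family, and hence so does $\Derived(R')$. By Lemma~\ref{lem: wild} it is not stratified.
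\end{proof}

\section{Examples}
\label{sec: examples}

\subsection{Borel constructions}
Let $G$ be a compact Lie group and $Y$ a finite $G$-CW complex. The Borel construction of $Y$ is assembled by finitely many homotopy pushouts from the formal spaces $BH$ and $BH\times S^m$, where $H\subset G$ is closed. It is therefore constructible. Its cohomology is finite over $H^*BG$, so Theorem~\ref{thm: constructible} applies. In particular, the space of Theorem~\ref{thm: main} is not rationally equivalent to the Borel construction of any finite $S^1$-CW complex, although it is fibred over $BS^1$ with rationally finite fibre.

\subsection{A residue field that does not detect objects}
The $\Int/2$-graded cdga $A$ of Section~\ref{sec: spaces} has cohomology $\Q\oplus Z_1$. This is a local algebra of dimension ten whose maximal ideal has square zero. By Theorem~\ref{thm: mathew}, the residue field $\Q$ detects nilpotence in every $A$-algebra, and by~\cite[Theorem 1.4]{Mathew} every nonzero compact $A$-module generates $\Derived(A)$. Yet the objects $Y_\Sigma$ of Section~\ref{sec: exterior} are nonzero and satisfy $Y_\Sigma\otimes_A\Q=0$, because every $f_j\otimes_A\Q$ is zero. In particular $A$ is not built by its residue field.

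\end{document}
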